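# A short proof of the Davis–Sun bound for the homotopy exponents of SU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Sun proved that some homotopy group of $SU(n)$ contains an element of order $p^{\,n-1+\nu_p(\lfloor n/p\rfloor!)}$. Their proof combines earlier computations of $v_1$-periodic homotopy groups with a new congruence, whose proof is the main work. We prove that congruence by one application of the binomial theorem, and deduce the bound for all $p$ and $n$. The same identity determines, at every prime, when the underlying estimate for Stirling numbers is an equality.

## 1. Introduction

Fix a prime $p$ and let $\nu$ be the $p$-adic valuation. For an integer $n\ge2$ put
$$M=\lfloor n/p\rfloor,\qquad s=n-1+\nu(M!).$$

**Theorem 1** (Davis–Sun [DS]). *For every prime $p$ and every $n\ge 2$, some homotopy group of $SU(n)$ contains an element of order $p^s$.*

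### Previous work

Let $S(k,m)$ be the Stirling number of the second kind, and for $k\ge n$ set
$$e(n,k)=\min_{m\ge n}\nu\bigl(m!\,S(k,m)\bigr).$$
Davis [D1] and Bendersky–Davis [BD] expressed the groups $v_1^{-1}\pi_{2k}(SU(n);p)$ in terms of $e(n,k)$. Their formulas do not say how large $e(n,k)$ can be, and that remained the difficulty. By a long spectral sequence calculation, Davis [D2] obtained, for odd $p$, elements of order $p^t$ with
$$t=n-1+\Bigl\lfloor\frac{n+2p-3}{p^2}\Bigr\rfloor+\Bigl\lfloor\frac{n+p^2-p-1}{p^3}\Bigr\rfloor.$$

Davis and Sun deduced Theorem 1 from the inequality
$$\nu\Biggl(\ \sum_{j\equiv r\ (\mathrm{mod}\ q)}(-1)^j\binom mj f\Bigl(\frac{j-r}{q}\Bigr)\Biggr)\ \ge\ \nu\bigl(\lfloor m/q\rfloor!\bigr), \tag{1}$$
where $q$ is a power of $p$, $m\ge0$, $r\in\mathbb Z$ and $f\in\mathbb Z[y]$. I know of three routes to (1) that work at every prime.

* The original proof [DS, §3] uses Weisman's congruence, a summation lemma of Sun, and a convolution identity proved with roots of unity. It then runs a double induction with case distinctions and valuation estimates for binomial coefficients.
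* Sun and Davis [SD] prove a stronger inequality, again using Weisman's congruence, a convolution identity and an induction with cases.
* Pan [P] gives the simplest previous proof known to me. He proves an analogue for Gaussian binomial coefficients, using roots of unity, cyclotomic factorizations and induction on the degree, and then specializes. This also gives refinements of (1), which Theorem 1 does not need.

For $p=2$ and $p=3$, Davis [D3] determined when the resulting estimate for $e(n,k)$ is an equality.

### What is new

Theorem 1 and inequality (1) are known. The contribution is their proof. The single identity (2) below replaces all of the machinery just listed, and no result proved in [DS], [SD] or [P] is assumed. In the case $p=2$, $n\equiv2\pmod 4$, an immediate divisibility also replaces the exact evaluation of $e(n-1,k)$ in [DS, §4].

The topological input, stated in Section 2, is the same earlier work that Davis and Sun quote. The entire proof of Theorem 1 is Section 3. Section 4 is a supplement. It recovers (1) in full and extends Davis's equality criterion to all primes; to my knowledge the criterion is new for $p\ge5$.

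The choice of $k$ and the use of Euler's theorem follow [DS]. Identity (2) is the usual formula for the divided powers of a sum, combined with the standard fact that $p$ has divided powers (see [BO, §3]). The operator congruence used to obtain it is familiar from proofs of Mahler's theorem on $p$-adic interpolation.

## 2. The topological input

Write $V(n,k)=v_1^{-1}\pi_{2k}(SU(n);p)$. We use the following published results, in the form in which they are quoted in [DS, §§2 and 4].

**(T1)** [DM] The group $V(n,k)$ is a direct summand of some homotopy group of $SU(n)$.

**(T2)** [D1, 1.4], [BD, 1.1(a)] If $p$ or $n$ is odd and $k\ge n$, then $V(n,k)\cong\mathbb Z/p^{e(n,k)}$.

**(T3)** [BD, 1.1], [DP, 1.6 and 6.5] Let $p=2$, let $n\ge4$ be even, and let $k=n-1+2^L$ with $L$ sufficiently large. Then $V(n,k)$ contains an element of order $2^{e(n,k)}$, except possibly when
$$n\equiv2\pmod 4\quad\text{and}\quad e(n,k)=e(n-1,k)+n-1. \tag{$*$}$$
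In case $(*)$ it contains an element of order $2^{e(n,k)-1}$.

## 3. Proof of Theorem 1

Call a function $\mathbb Z\to\mathbb Q$ *integral* if its values lie in $\mathbb Z_{(p)}$, the ring of rationals with denominator prime to $p$. Let $E$ be the shift operator, $(Eu)(x)=u(x+1)$, and let $\Delta=E-1$. The operators in $\mathbb Z[E]$ commute with one another and preserve integrality. The standard formula for Stirling numbers is
$$m!\,S(k,m)=(\Delta^m x^k)(0).$$

**Lemma 2.** *Let $q$ be a power of $p$ and let $f\in\mathbb Z[y]$. Define $g(x)=f(x/q)$ if $q\mid x$, and $g(x)=0$ otherwise. Then $\Delta^{qN}g/N!$ is integral for every $N\ge0$.*

*Proof.* Put $D=E^q-1$. Since $(E-1)^q\equiv E^q-1\pmod p$, we have $\Delta^q=D+pU$ for some $U\in\mathbb Z[E]$. By the binomial theorem,
$$\frac{\Delta^{qN}g}{N!}=\sum_{i+j=N}\frac{p^j}{j!}\;U^j\Bigl(\frac{D^ig}{i!}\Bigr). \tag{2}$$
Here $p^j/j!\in\mathbb Z_{(p)}$, since $\nu(j!)=\sum_{h\ge1}\lfloor j/p^h\rfloor<j$ for $j\ge1$.

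The function $D^ig$ vanishes off $q\mathbb Z$, and $(D^ig)(qy)=(\Delta^if)(y)$. This value is divisible by $i!$: the polynomial $f$ is an integer combination of the monic polynomials $l!\binom yl$, and $\Delta^i$ sends $l!\binom yl$ to $l!\binom y{l-i}$ if $l\ge i$ and to $0$ otherwise. So every term on the right of (2) is integral. ∎

**Proposition 3.** *If $L\ge s$ and $k=n-1+(p-1)p^L$, then $e(n,k)\ge s$.*

*Proof.* Let $g$ be as in Lemma 2, with $q=p$ and $f(y)=y^{n-1}$. For every integer $x$,
$$x^k\equiv x^{n-1}-p^{n-1}g(x)\pmod{p^{L+1}}.$$
For $p\nmid x$ this is Euler's theorem. For $p\mid x$ the right side is $0$, and the left side is divisible by $p^{L+1}$ because $k>L$.

Let $m\ge n$ and apply $\Delta^m$, which kills $x^{n-1}$. Since $m\ge pM$, we get
$$\Delta^m x^k\equiv-\,p^{n-1}M!\cdot\Delta^{m-pM}\Bigl(\frac{\Delta^{pM}g}{M!}\Bigr)\pmod{p^{L+1}}. \tag{3}$$
By Lemma 2 the right side is divisible by $p^s$. Evaluating at $x=0$ gives $p^s\mid m!\,S(k,m)$. ∎

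*Proof of Theorem 1.* If $p=n=2$, then $s=1$ and $\pi_4(SU(2))=\pi_4(S^3)=\mathbb Z/2$.

Otherwise take $k=n-1+(p-1)p^L$ with $L$ large. Proposition 3 and (T1)–(T3) give an element of order $p^s$, unless $p=2$ and $(*)$ holds.

In that case $n=2M$ with $M\ge3$ odd, so $M+1$ is even and $M+1\le n-1$. Since $(n-1)!$ divides $m!\,S(k,m)$ for all $m\ge n-1$,
$$e(n-1,k)\ge\nu((n-1)!)\ge\nu(M!)+1.$$
Now $(*)$ gives $e(n,k)-1\ge s$, and (T3) and (T1) again give an element of order $p^s$. ∎

## 4. Two further consequences of identity (2)

### The general congruence

With $g$ as in Lemma 2, the sum in (1) equals $(-1)^m(\Delta^mg)(-r)$. Put $N=\lfloor m/q\rfloor$ and write $\Delta^m=\Delta^{m-qN}\Delta^{qN}$. Lemma 2 then gives (1) for all $q,m,r,f$.

### When Proposition 3 is an equality

Write $n=p^2a+pb+c$ with $0\le b,c<p$, so that $M=pa+b$. Let $T$ be the set of nonnegative integers in whose base-$p$ expansion any two adjacent digits have sum less than $p$. By Kummer's theorem on carries,
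$$u\in T\iff p\nmid\binom{u+\lfloor u/p\rfloor}{u}\iff p\nmid\binom{pu+u}{u}. \tag{4}$$

**Theorem 4.** *Let $L\ge s$ and $k=n-1+(p-1)p^L$. Then $e(n,k)=s$ if and only if one of the following holds:*

1. *$c\ge1$, $b+c\le p$ and $M\in T$;*
2. *$c=0$, $b=1$ and $a\in T$;*
3. *$p=2$ and $n=8u+4$ with $u\in T$.*

The cases $p=2$ and $p=3$ are the two main theorems of [D3].

*Proof.* All congruences in this proof are modulo $p$.

**Step 1: reduction to one polynomial.** Keep $g$ from Proposition 3, and put
$$F=\frac{\Delta^ng}{M!},\qquad G=\frac{D^Mg}{M!},\qquad H(y)=\frac{\Delta^My^{n-1}}{M!}.$$
By (3), we have $e(n,k)>s$ exactly when $(\Delta^iF)(0)\equiv0$ for all $i\ge0$. By Newton's formula $F(x)=\sum_i\binom xi(\Delta^iF)(0)$, this holds exactly when $F(x)\equiv0$ for all $x\ge0$.

The terms of (2) with $j\ge1$ vanish modulo $p$, so $F\equiv\Delta^cG$. The function $G$ vanishes off $p\mathbb Z$, and $G(py)=H(y)$. As $c<p$, it follows that $F(py)\equiv(-1)^cH(y)$. Hence $e(n,k)>s$ if and only if $H(y)\equiv0$ for all $y\ge0$.

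**Step 2: computing $H$ modulo $p$.** Taking differences in $y$ repeatedly gives
$$\frac{\Delta^M}{M!}\,\frac1{1-yt}=\frac{t^M}{\prod_{i=0}^M\bigl(1-(y+i)t\bigr)}.$$
For an integer $y$, any $p$ consecutive factors $1-(y+i)t$ have product congruent to $1-t^{p-1}$. So $H(y)$ is congruent to the coefficient of $t^{n-1-M}$ in
$$(1-t^{p-1})^{-a-1}\prod_{i=b+1}^{p-1}\bigl(1-(y+i)t\bigr).$$
Write the finite product as $\sum_{j=0}^{p-1-b}P_j(y)\,t^j$. Then $H(y)\equiv\sum\binom{a+d}{a}P_j(y)$, summed over the pairs $(j,d)$ with
$$d\ge0,\qquad 0\le j\le p-1-b,\qquad j=c-1+(p-1)(M-d). \tag{5}$$

The polynomial $P_j$ has degree $j<p$ and leading coefficient $(-1)^j\binom{p-1-b}{j}\not\equiv0$. The $P_j$ are therefore linearly independent as functions on $\mathbb F_p$. Thus $e(n,k)=s$ if and only if $p\nmid\binom{a+d}a$ for some pair satisfying (5).

**Step 3: listing the pairs.** The condition $j\ge0$ forces $d\le M$.

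* The value $d=M$ occurs exactly when $c\ge1$ and $b+c\le p$. By (4), $p\nmid\binom{a+M}{a}$ exactly when $M\in T$. This is case 1.
* The value $d=M-1$ occurs exactly when $M\ge1$ and $b+c\le1$. If $b=0$, the coefficient is $\binom{pa+a-1}{a}=p\binom{pa+a-1}{a-1}\equiv0$. If $b=1$ and $c=0$, it is $\binom{pa+a}{a}$, and (4) gives case 2.
* A value $d\le M-2$ occurs exactly when $p=2$ and $b=c=0$, and then $d=2a-2$. The coefficient is $\binom{3a-2}{a}$, which we reduce by Lucas's theorem. For $a=2u$ it is congruent to $\binom{3u-1}{u}=2\binom{3u-1}{u-1}\equiv0$. For $a=2u+1$ it is congruent to $\binom{3u}{u}$, and (4) gives case 3. ∎

## References

[BD] M. Bendersky and D. M. Davis, *2-primary $v_1$-periodic homotopy groups of $SU(n)$*, Amer. J. Math. **114** (1992).

[BO] P. Berthelot and A. Ogus, *Notes on Crystalline Cohomology*, Princeton University Press, 1978.

[D1] D. M. Davis, *The $v_1$-periodic homotopy groups of $SU(n)$ at odd primes*, J. London Math. Soc. (2) **43** (1991).

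[D2] D. M. Davis, *Elements of large order in $\pi_*(SU(n))$*, Topology **37** (1998), 293–327.

[D3] D. M. Davis, *Divisibility by 2 and 3 of certain Stirling numbers*, Integers **8** (2008), A56; arXiv:0807.2629.

[DM] D. M. Davis and M. Mahowald, *Some remarks on $v_1$-periodic homotopy groups*, London Math. Soc. Lecture Note Ser. **176** (1992), 55–72.

[DP] D. M. Davis and K. Potocka, *2-primary $v_1$-periodic homotopy groups of $SU(n)$ revisited*, Forum Math. **19** (2007), 783–822.

[DS] D. M. Davis and Z.-W. Sun, *A number-theoretic approach to homotopy exponents of $SU(n)$*, J. Pure Appl. Algebra **209** (2007), 57–69; arXiv:math/0508083.

[P] H. Pan, *Factors of some lacunary $q$-binomial sums*, arXiv:1201.5963.

[SD] Z.-W. Sun and D. M. Davis, *Combinatorial congruences modulo prime powers*, Trans. Amer. Math. Soc. **359** (2007), 5525–5553; arXiv:math/0508087.
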